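# A Short Proof of the Saturation Theorem for Pushdown Systems with Indexed Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minamide extended the backward reachability analysis of weighted pushdown systems to semirings indexed by stack signatures. His main theorem states that the saturation procedure terminates and computes the sum over all computations whenever the indexed semiring is locally bounded.

We give a proof that never decomposes a computation and never calculates with an infinite sum. Reading stack signatures as relations, we show that each computed weight is both a finite sum of weights of computations and an upper bound on all of them. The same reading removes the case analysis from the construction of indexed semirings out of weight structures.

## 1. Introduction

The reachability analysis of a weighted pushdown system computes the sum of the weights of all computations between given configurations. Reps *et al.* solved this problem by saturation for idempotent semirings without infinite ascending chains [RSJM05]. Minamide let the domain of a weight depend on the effect of the computation on the stack, and showed that the chain condition is needed only for the effect of popping one symbol [Min16, Theorem 5.6]. The result applies to conditional pushdown systems, well-structured pushdown systems, and pushdown systems with stack manipulation.

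The original proof compares the automaton under construction with an infinite sum $\delta$. Its two main lemmas rest on four further facts.

1. The product of stack signatures is associative.
2. A computation that empties the stack can be rearranged into a first rule followed by another such computation.
3. The sum $\delta$ exists and factorizes along the stack word.
4. Multiplying $\delta$ by the weight of a rule gives a value below the corresponding $\delta$.

The first is proved there by a nested case analysis, and the other three are left to the reader. The last two need care, because in a locally bounded indexed semiring infinite sums may fail to exist or to commute with multiplication (Example 4.3).

We shorten the argument by two changes. First, we read a signature as a relation between stacks. This gives (1) at once. It also lets us state a triangle inequality for *every* signature, which follows directly from the three clauses defining computations, so (2) is not needed. Second, we do not compare intermediate automata with $\delta$. We only observe that the procedure builds its weights from the weights of rules by finitely many additions and multiplications. Facts (3) and (4) then become consequences of the theorem. The proof is self-contained and uses no result of [Min16].

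Section 2 treats stack signatures, and Section 3 recalls indexed semirings and weighted automata. Section 4 proves the main theorem. Section 5, on which the main theorem does not depend, applies the relational reading to weight structures. We close with a comparison to earlier proofs.

## 2. Stack Signatures

Fix a stack alphabet $\Gamma$. The signature $u/v$ describes the effect of replacing the word $u$ at the top of the stack by $v$.

**Definition 2.1.** The set $\mathcal M_\Gamma$ of *stack signatures* consists of the *proper* signatures $u/v$, for $u,v\in\Gamma^*$, and an element $\top$. A product with a factor $\top$ is $\top$, and

$$
u_1/v_1\cdot v_2/w_2=
\begin{cases}
u_1y/w_2 & \text{if } v_2=v_1y,\\
u_1/w_2z & \text{if } v_1=v_2z,\\
\top & \text{otherwise.}
\end{cases}
$$

As is usual for the polycyclic monoid [NP70, Kam06], we identify $u/v$ with the relation $\{(ux,vx)\mid x\in\Gamma^*\}$ and $\top$ with the empty relation. Distinct signatures give distinct relations, since $(u,v)$ is the shortest pair in $u/v$.

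**Lemma 2.2.** *We have $(u,w)\in\sigma\tau$ if and only if $(u,v)\in\sigma$ and $(v,w)\in\tau$ for some $v$.*

*Proof.* This is trivial if a factor is $\top$, so let $\sigma=u_1/v_1$ and $\tau=v_2/w_2$. A middle word $v$ must have both $v_1$ and $v_2$ as prefixes. If neither is a prefix of the other, there is no such word and $\sigma\tau=\top$.

Otherwise, write the longer of the two as $v_0=v_1y=v_2z$, and put $u_0=u_1y$ and $w_0=w_2z$. Then $\sigma\tau=u_0/w_0$, and the triples with $(u,v)\in\sigma$ and $(v,w)\in\tau$ are exactly

$$
(u,v,w)=(u_0x,\;v_0x,\;w_0x),\qquad x\in\Gamma^*. \tag{1}
$$

This proves the claim. ∎

Thus the product is composition of relations. In particular, $\mathcal M_\Gamma$ is a monoid with unit $\epsilon/\epsilon$.

## 3. Indexed Semirings and Weighted Automata

We recall the definitions of [Min16], omitting indices that are determined by the operands.

**Definition 3.1.** A *semiring indexed by* $\mathcal M_\Gamma$ consists of commutative monoids $\langle D_\sigma,\oplus,0\rangle$ for $\sigma\in\mathcal M_\Gamma$, multiplications $\otimes:D_\sigma\times D_\tau\to D_{\sigma\tau}$, and an element $1\in D_{\epsilon/\epsilon}$. Multiplication is associative. On both sides, it distributes over $\oplus$, has $1$ as a neutral element, and is annihilated by the zeros.

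We write $ab$ for $a\otimes b$. The indexed semiring is *idempotent* if $a\oplus a=a$ for all $a$. In that case, each $D_\sigma$ is ordered by $a\sqsubseteq b\iff a\oplus b=b$. Finite sums are least upper bounds, and multiplication is monotone by distributivity. An idempotent indexed semiring is *locally bounded* if no $D_{\gamma/\epsilon}$ with $\gamma\in\Gamma$ has an infinite strictly ascending chain.

**Definition 3.2.** A *weighted automaton* on a finite set of states $P$ is a family $E$ of edge weights $E(p,\gamma,q)\in D_{\gamma/\epsilon}$, for $p,q\in P$ and $\gamma\in\Gamma$.

A *path* from $p$ to $q$ reading $w=\gamma_1\cdots\gamma_n$ is a sequence of states $p=p_0,\ldots,p_n=q$. Its weight is

$$
E(p_0,\gamma_1,p_1)\cdots E(p_{n-1},\gamma_n,p_n)\in D_{w/\epsilon},
$$

which is $1$ for $n=0$. The *total weight* $E_w(p,q)$ is the sum of the weights of these finitely many paths. Hence $E_\epsilon(q,q)=1$ and $E_\gamma(p,q)=E(p,\gamma,q)$, and distributivity gives

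$$
E_{uv}(p,r)=\bigoplus_{s\in P}E_u(p,s)\,E_v(s,r). \tag{2}
$$

## 4. Weighted Pushdown Systems and Their Reachability Analysis

Throughout this section, $\mathcal S$ is an idempotent semiring indexed by $\mathcal M_\Gamma$.

### 4.1. Weighted Pushdown Systems

**Definition 4.1.** A *weighted pushdown system* $\langle P,\Gamma,\Delta\rangle$ over $\mathcal S$ has a finite set of states $P$ and a finite set $\Delta$ of rules $\langle p,\gamma\rangle\overset{a}{\hookrightarrow}\langle q,w\rangle$, where $p,q\in P$, $\gamma\in\Gamma$, $w\in\Gamma^*$, and $a\in D_{\gamma/w}$.

Its *computations* $p\overset{\sigma\mid a}{\Longrightarrow}q$, with signature $\sigma$ and weight $a\in D_\sigma$, are generated by three clauses.

- **(T1)** $p\overset{\epsilon/\epsilon\,\mid\,1}{\Longrightarrow}p$.
- **(T2)** $p\overset{\gamma/w\,\mid\,a}{\Longrightarrow}q$ for each rule $\langle p,\gamma\rangle\overset{a}{\hookrightarrow}\langle q,w\rangle$.
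- **(T3)** $p\overset{\sigma_1\sigma_2\,\mid\,a_1a_2}{\Longrightarrow}q$ whenever $p\overset{\sigma_1\mid a_1}{\Longrightarrow}s$, $s\overset{\sigma_2\mid a_2}{\Longrightarrow}q$, and $\sigma_1\sigma_2\ne\top$.

Let $W_\sigma(p,q)=\{a\mid p\overset{\sigma\mid a}{\Longrightarrow}q\}$. The reachability problem asks for

$$
\delta(p,w,q)=\bigoplus W_{w/\epsilon}(p,q),
$$

the least upper bound of this set in $D_{w/\epsilon}$. Its existence will be part of the theorem.

### 4.2. Reachability Analysis

The *saturation procedure* starts with the automaton on $P$ whose edge weights are all $0$. It repeats the following step for as long as possible.

> Choose a rule $\langle p,\gamma\rangle\overset{a}{\hookrightarrow}\langle q,w\rangle$ and a path from $q$ to some state $s$ reading $w$, with weight $b$, such that $ab\not\sqsubseteq E(p,\gamma,s)$. Replace $E(p,\gamma,s)$ by $E(p,\gamma,s)\oplus ab$.

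The side condition says only that the step changes the automaton. When no step is possible, we call $E$ *saturated*. Summing over the finitely many paths, we then have

$$
a\,E_w(q,s)\sqsubseteq E_\gamma(p,s)
\quad\text{for every rule }\langle p,\gamma\rangle\overset{a}{\hookrightarrow}\langle q,w\rangle\text{ and every }s\in P. \tag{3}
$$

**Theorem 4.2** (Minamide). *Consider a weighted pushdown system over $\mathcal S$.*

1. *If $\mathcal S$ is locally bounded, the saturation procedure terminates, however its steps are chosen.*
2. *If the procedure terminates with the automaton $E$, then $\delta(p,w,q)$ exists and equals $E_w(p,q)$ for all $p,q\in P$ and $w\in\Gamma^*$. In particular, $E(p,\gamma,q)=\delta(p,\gamma,q)$.*

Part 1 and the last equality are Theorem 5.6 of [Min16]. The following example is not used in the proof. It shows why one cannot simply assume the usual laws for infinite sums.

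**Example 4.3.** Let $\Gamma=\{\gamma\}$ and consider the chains

$$
C_{-1}=\{0<a\},\quad C_0=\{0<1\},\quad C_1=\{0<e\},\quad C_2=\{0<c_1<c_2<\cdots<c_\infty\},
$$

with $C_d=\{0\}$ for all other integers $d$. Put $D_{\gamma^m/\gamma^n}=C_{m-n}$ and $D_\top=\{0\}$, and let $\oplus$ be the maximum. Let $1$ be neutral, let $ac_\infty=e$, and let all remaining products be $0$.

Multiplication is monotone, so it distributes over the maximum. It is associative, because a product of three factors other than $1$ is $0$ under either bracketing. This indexed semiring is locally bounded, since $D_{\gamma/\epsilon}=C_1$. Nevertheless,

$$
a\Big(\bigoplus_{i<\infty}c_i\Big)=e\ne0=\bigoplus_{i<\infty}ac_i .
$$

If $c_\infty$ is deleted, the sum of the $c_i$ does not exist at all. ∎

Two lemmas give the theorem. For a proper signature $\sigma$, let $F_\sigma(p,q)$ be the set of finite sums of elements of $W_\sigma(p,q)$, including the empty sum $0$.

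**Lemma 4.4** (Finite sums). *At every stage of the procedure, $E_w(p,q)\in F_{w/\epsilon}(p,q)$ for all $p$, $w$, and $q$.*

*Proof.* Each $F_\sigma(p,q)$ is closed under $\oplus$. By (T3) and distributivity,

$$
F_\sigma(p,q)\,F_\tau(q,s)\subseteq F_{\sigma\tau}(p,s)\qquad\text{if }\sigma\tau\ne\top .
$$

Suppose that every edge weight $E(p,\gamma,q)$ lies in $F_{\gamma/\epsilon}(p,q)$. Then every path from $p$ to $q$ reading $w$ has its weight in $F_{w/\epsilon}(p,q)$, the empty path being covered by (T1). Hence $E_w(p,q)$ lies there too.

The supposition holds initially, since all edge weights are $0$. A step preserves it, because by (T2) the term added to $E(p,\gamma,s)$ satisfies

$$
ab\in F_{\gamma/w}(p,q)\,F_{w/\epsilon}(q,s)\subseteq F_{\gamma/\epsilon}(p,s).\qquad∎
$$

**Lemma 4.5** (Triangle inequality). *Let $E$ be saturated. If $p\overset{\sigma\mid a}{\Longrightarrow}q$, then for all $(u,v)\in\sigma$ and $r\in P$,*

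$$
a\,E_v(q,r)\sqsubseteq E_u(p,r).
$$

*Proof.* Both sides lie in $D_{u/\epsilon}$, since $\sigma\cdot v/\epsilon=u/\epsilon$. We use induction on (T1)–(T3).

**Case (T1).** Here $p=q$, $u=v$, and $a=1$, so the two sides are equal.

**Case (T2).** Here $\sigma=\gamma/w$ and $(u,v)=(\gamma x,wx)$ for some $x$. By (2) and (3),

$$
a\,E_{wx}(q,r)=\bigoplus_{s\in P}a\,E_w(q,s)\,E_x(s,r)
\sqsubseteq\bigoplus_{s\in P}E_\gamma(p,s)\,E_x(s,r)=E_{\gamma x}(p,r).
$$

**Case (T3).** Lemma 2.2 gives a word $t$ with $(u,t)\in\sigma_1$ and $(t,v)\in\sigma_2$. By the two induction hypotheses,

$$
a_1a_2\,E_v(q,r)\sqsubseteq a_1E_t(s,r)\sqsubseteq E_u(p,r).\qquad∎
$$

*Proof of Theorem 4.2.* Each step strictly increases an entry $E(p,\gamma,s)$ such that $\langle p,\gamma\rangle$ is the left-hand side of a rule. There are at most $|\Delta|\,|P|$ such entries. Infinitely many steps would therefore produce an infinite strictly ascending chain in some $D_{\gamma/\epsilon}$. This proves part 1.

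For part 2, apply Lemma 4.5 with $\sigma=w/\epsilon$, $(u,v)=(w,\epsilon)$, and $r=q$. Since $E_\epsilon(q,q)=1$, it shows that $E_w(p,q)$ is an upper bound of $W_{w/\epsilon}(p,q)$. By Lemma 4.4, it is a finite sum of elements of that set, so it lies below every other upper bound. ∎

Substituting $\delta$ for $E$ in equations (2) and (3) now gives the factorization and the inequality from which the original proof starts.

For $|w|\ge2$, the corollary stated after Theorem 5.6 in [Min16] should be read in terms of total weights, as in part 2, since a single path need not have weight $\delta(p,w,q)$. For instance, take subsets of $\{1,2\}$ under union and intersection as weights. Let two routes of popping rules lead from $p$ to $q$ through different states, one weighted $\{1\}$ and the other $\{2\}$. The total weight is $\{1,2\}$, but no path has this weight.

## 5. Weight Structures: Checking the Laws Pointwise

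The applications in [Min16] specify only the products $D_{u/v}\times D_{v/w}\to D_{u/w}$ and then extend them to all signatures. Lemma 2.2 also gives a short proof that this extension is an indexed semiring.

Signatures are ordered by $u/v\le ux/vx$ and $\sigma\le\top$. In terms of relations, $\sigma\le\sigma'$ means $\sigma\supseteq\sigma'$, so the product of signatures is monotone.

**Definition 5.1.** A *weight structure* consists of the following data.

- Commutative monoids $\langle D_\sigma,\oplus,0\rangle$ for proper $\sigma$.
- Associative products $\odot:D_{u/v}\times D_{v/w}\to D_{u/w}$. On both sides, they distribute over $\oplus$, are annihilated by the zeros, and have neutral elements $1_{u/u}$.
- Monoid homomorphisms $\uparrow_{\sigma,\sigma'}:D_\sigma\to D_{\sigma'}$ for proper $\sigma\le\sigma'$, called *conversions*. They satisfy ${\uparrow_{\sigma,\sigma}}=\mathrm{id}$ and ${\uparrow_{\sigma',\sigma''}}\circ{\uparrow_{\sigma,\sigma'}}={\uparrow_{\sigma,\sigma''}}$, they send $1_{u/u}$ to $1_{ux/ux}$, and

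$$
{\uparrow_{u/w,\,ux/wx}}(a\odot b)={\uparrow_{u/v,\,ux/vx}}(a)\odot{\uparrow_{v/w,\,vx/wx}}(b). \tag{4}
$$

Adjoin a singleton $D_\top$. This determines every operation with values in $D_\top$, and every equation in $D_\top$ holds trivially.

For $a\in D_\sigma$ and $(u,v)\in\sigma$, we call $a[u,v]={\uparrow_{\sigma,u/v}}(a)$ an *instance* of $a$. For $a\in D_\sigma$ and $b\in D_\tau$ with $\sigma\tau\ne\top$, define

$$
ab=a[u_0,v_0]\odot b[v_0,w_0],
$$

where $u_0,v_0,w_0$ are as in (1). At least one of the two conversions is the identity, so this is the multiplication defined in [Min16].

**Theorem 5.2** ([Min16, Theorem 6.2]). *This multiplication, with unit $1=1_{\epsilon/\epsilon}$, yields a semiring indexed by $\mathcal M_\Gamma$. Moreover, for $\sigma\le\sigma'$, $\tau\le\tau'$, $a\in D_\sigma$, and $b\in D_\tau$,*

$$
{\uparrow_{\sigma\tau,\sigma'\tau'}}(ab)={\uparrow_{\sigma,\sigma'}}(a)\;{\uparrow_{\tau,\tau'}}(b). \tag{5}
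$$

*Proof.* Let $(u,v)\in\sigma$ and $(v,w)\in\tau$. By (1), we have $(u,v,w)=(u_0x,v_0x,w_0x)$ for some $x$. Applying (4) to the definition of $ab$ gives

$$
(ab)[u,w]=a[u,v]\odot b[v,w]. \tag{6}
$$

Two elements of the same domain are equal if their instances are equal, because $a[u,v]=a$ for $a\in D_{u/v}$ and $D_\top$ is a singleton. We may therefore check each law on instances, choosing middle words by Lemma 2.2. By (6),

$$
\begin{aligned}
((ab)c)[u,z]&=a[u,v]\odot b[v,w]\odot c[w,z]=(a(bc))[u,z],\\
(a(b\oplus b'))[u,w]&=a[u,v]\odot(b[v,w]\oplus b'[v,w])=(ab\oplus ab')[u,w],\\
(a0)[u,w]&=a[u,v]\odot0=0,\\
(a1)[u,v]&=a[u,v]\odot1_{v/v}=a[u,v].
\end{aligned}
$$

The mirror images of the last three laws are checked in the same way.

For (5), let $(u,w)\in\sigma'\tau'$, and choose $v$ with $(u,v)\in\sigma'\subseteq\sigma$ and $(v,w)\in\tau'\subseteq\tau$. Since conversions compose, (6) shows that both sides have the instance $a[u,v]\odot b[v,w]$ at $(u,w)$. ∎

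## 6. Related Work

The framework and both theorems are due to Minamide [Min16]. Lemma 4.5 replaces his Lemma 5.8 together with the rearrangement of computations on which it relies. Lemma 4.4 replaces his Lemma 5.9 together with the preliminary theory of $\delta$. Lemma 2.2 replaces his Lemma A.1, and equation (6) replaces the case analyses in his Lemmas 6.3, 6.4, and A.2.

The ideas used here have classical sources. The monoid of stack signatures is the polycyclic monoid of Nivat and Perrot [NP70], and Kambites [Kam06] describes its use as a monoid of partial functions on stacks. The multiplication of Section 5 is analogous to the pseudoproduct in the theory of inverse semigroups [Law98].

The division of Section 4 into two lemmas follows the unweighted proof of Bouajjani *et al.* [BEM97], presented in [CH14]: every added edge is justified by a computation, and the saturated language is closed under predecessors. It is also the pattern of the textbook proof for shortest paths by relaxation. Finite sets of witnessing computations already occur in Reps *et al.* [RSJM05]. The contribution of this note is to state the two lemmas so that they suffice for indexed weights without any preliminary theory of $\delta$.

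Other proofs for weighted systems use more machinery. Reps *et al.* pass through an abstract grammar problem for pop sequences. Kühnrich *et al.* [KSSK09] split computations into pop sequences and compare them with the Kleene iterates of a polynomial system. Terepeta *et al.* [TNN13] prove an upper bound close to Lemma 4.5, but their converse assumes a complete lattice in which multiplication distributes over all nonempty sums. The algebraic treatment of Droste *et al.* [DEK17] likewise assumes complete semirings. By Example 4.3, local boundedness does not provide these assumptions. Nevatia and Basin [NB26] handle certain semirings with infinite ascending chains by a different procedure, based on acceleration.

## 7. Conclusions

The saturation theorem for indexed weight domains follows from two properties of the computed weights: they are finite sums of weights of computations, and they satisfy a triangle inequality. Both use only the finitary semiring laws. Local boundedness is used once, for termination, so a terminating run of the procedure is correct over any idempotent indexed semiring.
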